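# Detours and midpoints: a short proof that RCD\*(K,N) spaces are semi-locally simply connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of J. Wang's theorem that small loops in an RCD\*(K,N) space contract in small balls. The only facts used about curvature are the defining CD\*(K,N) inequality and the existence of optimal transport maps. The proof therefore applies to every essentially non-branching CD\*(K,N) space, which answers a question of Mondino and Wei.

## 1. Introduction

Throughout, $K\in\mathbb R$, $N\in(1,\infty)$ and, as usual, $\operatorname{supp}\mathfrak m=X$.

**Theorem.** *Let $(X,d,\mathfrak m)$ be an $\mathrm{RCD}^*(K,N)$ space or, more generally, an essentially non-branching $\mathrm{CD}^*(K,N)$ space. For every $x\in X$ and $R>0$ there is $r>0$ such that every loop in $B_r(x)$ is contractible in $B_R(x)$. In particular, $X$ is semi-locally simply connected and has a simply connected universal cover.*

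### Previous results

For Ricci limit spaces, Sormani and Wei [SW] proved that a universal cover exists. Semi-local simple connectedness was proved by Pan and Wei [PW] in the non-collapsed case and by Wang [W1] in general.

For RCD\*(K,N) spaces, Mondino and Wei [MW] constructed the universal cover, and Wang [W2] proved the theorem above. His proof is the simplest that I know of. It is an infinite homotopy construction built on the stability of relative $\delta$-covers [MW, Theorem 4.5], and that result carries most of the difficulty. Besides lifting the curvature bound to covers and comparing volumes there, its proof requires:

- the existence of regular points [MN], which rests on Gigli's splitting theorem [G2];
- the Abresch–Gromoll inequality for RCD spaces [GM];
- the Sormani–Wei argument at a regular point, which combines that inequality with Sormani's halfway lemma [S].

### What is new

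The proof below uses neither the stability theorem nor the three ingredients just listed. It needs no tangent cones, Gromov–Hausdorff limits or Sobolev calculus. Their role is taken by the continuity of a measure along a decreasing family of compact sets.

Here is the idea. If there were arbitrarily short essential loops, almost every pair of nearby points would be joined by a second, slightly longer, locally shortest path. One half of this path is minimizing. The midpoints of such paths fill a definite volume. They lie arbitrarily close to the compact set of true midpoints, yet almost none of them belongs to it. This is impossible.

The argument never uses that $X$ is infinitesimally Hilbertian. Mondino and Wei asked whether essentially non-branching CD\*(K,N) spaces have universal covers [MW, §1.2, "Open problems"]. The theorem answers this affirmatively, and to my knowledge that case is new.

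### Borrowed ideas

Lemma 1 is a local-to-global argument in the style of Bacher and Sturm [BS]. In Section 4, Step 1 is the familiar volume count in a cover, as in [SW]. Step 2 uses Thomassen's three-path argument [T], a two-point relative of the halfway lemma. Comparing the measure of a compact set with that of its neighbourhoods is also the mechanism behind Gigli's construction of optimal maps [G1]. Section 5 is a version of the iteration in [PW, W1, W2], carried out in an ambient Banach space as in shape theory. All of these steps are proved here in full.

## 2. What is used

Geodesics are minimizing and have constant speed on $[0,1]$. We write $|\gamma|$ for length and $e_t(\gamma)=\gamma_t$. The space $X$ is proper and geodesic, and balls have finite positive measure. Lowering $K$, we assume $K<0$.

Let $\nu$ be an optimal geodesic plan, that is, a probability measure on geodesics whose endpoint coupling is optimal for the cost $d^2$. Suppose that the measures $\nu_t=(e_t)_\#\nu$ have bounded support. We use three standard facts.

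**(T1)** If $\nu_0\ll\mathfrak m$, then $\nu_t\ll\mathfrak m$ for all $t<1$, and $\nu$-almost surely $\gamma$ is a Borel function of $\gamma_0$. The same holds with time reversed.

**(T2)** If $\nu_0,\nu_1\ll\mathfrak m$ and $\nu_t=\rho_t\mathfrak m$, then $\nu$-almost surely
$$
\rho_0(\gamma_0)^{-1/N}+\rho_1(\gamma_1)^{-1/N}\le 2\cosh\Big(\tfrac{|\gamma|}{2}\sqrt{-K/N}\Big)\,\rho_{1/2}(\gamma_{1/2})^{-1/N}.
$$

**(T3)** For each $p\in X$, almost every point is joined to $p$ by only one geodesic.

Fact (T2) is the pointwise form of the CD\*(K,N) inequality at time $1/2$. Fact (T3) follows from (T1) by taking $\nu_1$ to be a point mass. For RCD\*(K,N) spaces all three are in [GRS, Theorem 1.1, Corollaries 1.4 and 1.6, Proposition 3.1]. For essentially non-branching CD\*(K,N) spaces, (T2) is in [EKS, Theorem 3.12], and (T1) is [CM, Theorem 1.1], where only a measure contraction property is assumed.

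We also use the elementary selection theorem: a continuous map from a $\sigma$-compact metric space onto a metric space has a Borel right inverse.

## 3. Geodesics in a cover of a ball

Embed $X$ isometrically in a Banach space $E$ by the Kuratowski embedding. For $A\subset X$, let $A^\delta$ be the open $\delta$-neighbourhood of $A$ in $E$. In this section and the next, fix $x\in X$ and consider the following balls of $X$:
$$
U=B_{10}(x),\qquad B=\bar B_1(x).
$$

Two paths in $U$ are *$\delta$-homotopic* if they are homotopic in $U^\delta$ with fixed endpoints. A loop in $U$ is *$\delta$-trivial* if it is contractible in $U^\delta$, and *$\delta$-essential* otherwise. Since balls of $E$ are convex, loops of length less than $\delta$ are $\delta$-trivial.

The connected open set $U^\delta\subset E$ has an ordinary universal cover. Let $Y$ be a component of the preimage of $U$ in that cover. Then $P:Y\to U$ is a regular covering. Two paths with the same endpoints are $\delta$-homotopic exactly when their lifts from a common point end at the same point.

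Give $Y$ the lifted length metric and the lifted measure
$$
\tilde{\mathfrak m}(A)=\int_U\#\big(A\cap P^{-1}(w)\big)\,d\mathfrak m(w).
$$
The map $P$ preserves lengths and is locally a measure-preserving isometry. Deck transformations are isometries, and geodesics of $X$ lying in $U$ lift to geodesics of $Y$.

Let $o\in P^{-1}(B)$. The $5$-Lipschitz paths $[0,1]\to X$ starting at $P(o)$ form a compact family in $U$, and lifting is continuous. Hence $\bar B_4(o)$ is compact, and each of its points is joined to $o$ by a geodesic. Let $\mathcal G_o$ be the compact set of geodesics of $Y$ that start at $o$ and have length at most $3$. Put
$$
\kappa=3\sqrt{-K/N},\qquad c(t)=\Big(\frac{\sinh\kappa t}{\sinh\kappa}\Big)^N .
$$
Note that $c(t)$ depends on neither $\delta$ nor $o$.

**Lemma 1.** *Let $t\in(0,1)$ be rational.*

*(a) For $\tilde{\mathfrak m}$-almost every $z$, all $\gamma\in\mathcal G_o$ with $\gamma_t=z$ have the same endpoint $\gamma_1$.*

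*(b) If $\Gamma\subset\mathcal G_o$ is $\sigma$-compact, then $\tilde{\mathfrak m}(e_t\Gamma)\ge c(t)\,\tilde{\mathfrak m}(e_1\Gamma)$.*

*Proof.* Let $\pi$ be any probability measure on $\mathcal G_o$, and put $\ell=(\int|\gamma|^2d\pi)^{1/2}$. Since $e_0\equiv o$, we have $W_2((e_0)_\#\pi,(e_s)_\#\pi)=s\ell$. For $s<s'$, the triangle inequality gives
$$
W_2\big((e_s)_\#\pi,(e_{s'})_\#\pi\big)\ge(s'-s)\ell .
$$
The coupling $(\gamma_s,\gamma_{s'})$ attains this bound. So $\pi$ is optimal on every time interval, and the same holds for $\pi$ conditioned on any event of positive probability.

Take $n$ with $tn\in\mathbb N$, so large that $P$ preserves distance and measure on every subset of $\bar B_3(o)$ of diameter at most $7/n$. Partition $\bar B_3(o)$ into finitely many Borel cells of diameter at most $1/n$. Write $y_j=\gamma_{j/n}$, and let $\mu_j$ be the law of $y_j$ under $\pi$.

Condition on the cell containing $y_j$. At times within $1/n$ of $j/n$, all the geodesics then stay in one set of diameter at most $7/n$. On that time interval and its subintervals, $P$ therefore identifies the conditioned plan with an optimal geodesic plan of $X$. Applying (T1) cell by cell gives:

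1. For $0<j<n$, if $\mu_{j-1}\ll\tilde{\mathfrak m}$ or $\mu_{j+1}\ll\tilde{\mathfrak m}$, then $\mu_j\ll\tilde{\mathfrak m}$.
2. For $0<j\le n$, if $\mu_j\ll\tilde{\mathfrak m}$, then $y_j$ almost surely determines $y_{j-1}$ and, when $j<n$, also $y_{j+1}$.

(a) The set $Z$ of exceptional points is $\sigma$-compact. Suppose $\tilde{\mathfrak m}(Z)>0$. For each $z\in Z$, select in a Borel way two geodesics in $\mathcal G_o$ that pass through $z$ at time $t$ and have different endpoints. Define $\pi$ by choosing $z$ uniformly in $Z$ and then one of its two geodesics by a fair coin.

Then $\mu_{tn}\ll\tilde{\mathfrak m}$. By (1), $\mu_j\ll\tilde{\mathfrak m}$ for $tn\le j<n$. By (2), $y_{tn}$ determines $y_n$. This contradicts the construction of $\pi$.

(b) Put $A=e_1\Gamma$. We may assume $\tilde{\mathfrak m}(A)>0$. By Borel selection, choose $\pi$ concentrated on $\Gamma$ with $\mu_n$ uniform on $A$. By (1), $\mu_j=\rho_j\tilde{\mathfrak m}$ for $1\le j\le n$.

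By (2), each of $y_1,\dots,y_n$ determines all the others. So conditioning on the cell containing $y_j$ multiplies all the values $\rho_i(y_i)$ on that event by the same constant. Thus (T2), applied to segments of length at most $6/n$, shows that the numbers $a_j=\rho_j(y_j)^{-1/N}$ almost surely satisfy
$$
a_{j-1}+a_{j+1}\le2\cosh(\kappa/n)\,a_j\qquad(2\le j\le n-1).
$$

The numbers $s_j=\sinh(\kappa(j-1)/n)$ satisfy the same relation with equality. Hence $a_{j+1}s_j-a_js_{j+1}$ is nonincreasing in $j$. It is nonpositive at $j=1$, because $s_1=0$. So $a_j/s_j$ is nonincreasing for $j\ge2$.

Since $a_n=\tilde{\mathfrak m}(A)^{1/N}$, we obtain $\rho_{tn}\le(s_n/s_{tn})^N/\tilde{\mathfrak m}(A)$ for large $n$. The probability measure $\mu_{tn}$ is concentrated on $e_t\Gamma$, so
$$
\tilde{\mathfrak m}(e_t\Gamma)\ge(s_{tn}/s_n)^N\,\tilde{\mathfrak m}(A).
$$
Now let $n\to\infty$. ∎

## 4. The midpoint argument

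**Proposition 2.** *For every $x\in X$ and $R>0$ there is $r>0$ such that every loop in $B_r(x)$ is contractible in $B_R(x)^\delta$ for every $\delta>0$.*

*Proof.* Rescaling the metric changes only $K$, so we take $R=10$ and use the notation of Section 3.

It suffices to find $r\in(0,1)$ such that all loops at $x$ of length less than $3r$ are $\delta$-trivial for every $\delta$. Indeed, cut any loop in $B_r(x)$ into arcs of diameter less than $\min(\delta,r)$. By convexity of balls in $E$, each arc is $\delta$-homotopic to a geodesic. Joining the vertices to $x$ decomposes the resulting polygon into triangles at $x$ of length less than $3r$.

Suppose that no such $r$ exists, and fix $\varepsilon\in(0,1)$.

**Step 1. For some $\delta$, every $p\in B$ is the base point of a $\delta$-essential loop of length at most $\varepsilon$.**

By assumption, we can inductively choose loops $\lambda_1,\lambda_2,\dots$ at $x$ and numbers $1=\delta_0>\delta_1>\cdots>0$ such that $|\lambda_k|<\delta_{k-1}$ and $\lambda_k$ is $\delta_k$-essential. For $l>k$, the loop $\lambda_l$ is $\delta_k$-trivial. Hence no two of $\lambda_1,\dots,\lambda_n$ are $\delta_n$-homotopic.

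Choose a rational $t\in(0,\varepsilon/6)$, then $n$ with $n\,c(t)\,\mathfrak m(B)>\mathfrak m(U)$, and put $\delta=\delta_n$. Let $p\in B$ and $o\in P^{-1}(p)$.

For $q\in B$, follow a geodesic from $p$ to $x$, then one of $\lambda_1,\dots,\lambda_n$, then a geodesic from $x$ to $q$. These $n$ paths have length at most $3$, and their lifts from $o$ have distinct endpoints. Thus $\tilde{\mathfrak m}(\bar B_3(o))\ge n\,\mathfrak m(B)$. Lemma 1(b) with $\Gamma=\mathcal G_o$ gives
$$
\tilde{\mathfrak m}(\bar B_{3t}(o))\ge n\,c(t)\,\mathfrak m(B)>\mathfrak m(U).
$$
So two distinct points of $\bar B_{3t}(o)$ have the same projection. Geodesics from $o$ to these points project to a $\delta$-essential loop at $p$ of length at most $6t<\varepsilon$. This proves Step 1.

Fix this $\delta$ and its cover $Y$. For $p,q\in B$, a *detour* from $p$ to $q$ is a path $\sigma$ from $p$ to $q$ which is the projection of a geodesic of $Y$ and satisfies
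$$
d(p,q)<|\sigma|\le d(p,q)+\varepsilon,\qquad d(p,\sigma_{1/2})=\tfrac12|\sigma| .
$$
Thus a detour is slightly too long to be minimizing in $X$, but its first half is minimizing.

Let $G\subset B\times B$ be the set of pairs $(p,q)$ for which there is a detour from $p$ to $q$. This set is $\sigma$-compact. To see this, fix $\tilde x\in P^{-1}(x)$. Using deck transformations, every detour lifts to the compact family of geodesics of length at most $3$ that start in $\bar B_1(\tilde x)$. On that family the defining conditions are closed, except for one strict inequality.

**Step 2. We have $(\mathfrak m\otimes\mathfrak m)(G)\ge\frac12\mathfrak m(B)^2$.**

By (T3) and symmetry, it suffices to show that $(p,q)\in G$ or $(q,p)\in G$ whenever $p,q\in B$ are joined by a unique geodesic $\gamma$.

Let $\sigma$ be a shortest path in $U$ from $p$ to $q$ that is not $\delta$-homotopic to $\gamma$. The loop from Step 1 followed by $\gamma$ is a competitor of length at most $d(p,q)+\varepsilon\le3$. For $o\in P^{-1}(p)$, the set $P^{-1}(q)\cap\bar B_3(o)$ is finite. So $\sigma$ exists and, taken with constant speed, is the projection of a geodesic of $Y$. Since $\gamma$ is unique,
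$$
d(p,q)<|\sigma|\le d(p,q)+\varepsilon .
$$

Split $\sigma=\sigma'\sigma''$ into halves. Let $\alpha$ and $\beta$ be geodesics of $X$ with the same endpoints as $\sigma'$ and $\sigma''$ respectively. They lie in $U$.

Suppose that neither half is minimizing. Then the three paths $\sigma'\beta$, $\alpha\beta$ and $\alpha\sigma''$ are shorter than $\sigma$, so each is $\delta$-homotopic to $\gamma$. But then, in $U^\delta$,
$$
\sigma\simeq(\sigma'\beta)(\alpha\beta)^{-1}(\alpha\sigma'')\simeq\gamma\gamma^{-1}\gamma\simeq\gamma,
$$
a contradiction. Hence $\sigma$ or its reverse is a detour.

**Step 3. Midpoints of detours are near true midpoints, but almost never equal to them.**

For $s\ge0$, define the compact set
$$
M_s=\Big\{(p,w)\in B\times X:\ \max\{d(p,w),d(w,q)\}\le\tfrac12\big(d(p,q)+s\big)\text{ for some }q\in B\Big\}.
$$
These sets do not depend on $\delta$. Since $B$ is compact, they decrease to $M_0$ as $s\downarrow0$. Write $M_s(p)$ and $G(p)$ for the slices over $p$. We claim that, for every $p\in B$,
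$$
\mathfrak m\big(M_\varepsilon(p)\setminus M_0(p)\big)\ge c(\tfrac12)\,\mathfrak m(G(p)).\tag{$*$}
$$

Fix $o\in P^{-1}(p)$. Let $\Gamma\subset\mathcal G_o$ be the $\sigma$-compact set of lifts from $o$ of the detours starting at $p$. Then $P(e_1\Gamma)=G(p)$.

Remove two null sets from $e_{1/2}\Gamma$: the exceptional set of Lemma 1(a) for $t=1/2$, and the points whose projection is joined to $p$ by more than one geodesic of $X$. Call the remaining Borel set $S$. By Lemma 1(b),
$$
\tilde{\mathfrak m}(S)\ge c(\tfrac12)\,\tilde{\mathfrak m}(e_1\Gamma)\ge c(\tfrac12)\,\mathfrak m(G(p)).
$$
It remains to show that $P$ maps $S$ injectively into $M_\varepsilon(p)\setminus M_0(p)$.

Let $z=\tilde\sigma_{1/2}\in S$, where $\tilde\sigma\in\Gamma$ lifts a detour $\sigma$ from $p$ to $q$. Put $w=P(z)$. Then $w\in M_\varepsilon(p)$ by the definition of a detour. The first half of $\sigma$ is the unique geodesic from $p$ to $w$, and its lift from $o$ ends at $z$. So $w$ determines $z$, which proves injectivity.

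Suppose that $w\in M_0(p)$, so that $w$ is a midpoint between $p$ and some $q'\in B$. The first half of $\sigma$, followed by a geodesic from $w$ to $q'$, is then a geodesic of $X$. Its lift belongs to $\mathcal G_o$ and passes through $z$ at time $1/2$. By Lemma 1(a), this lift ends at $\tilde\sigma_1$. Hence $q'=q$ and
$$
|\sigma|=2d(p,w)=d(p,q),
$$
contrary to the definition of a detour. This proves $(*)$.

**Conclusion.** Integrating $(*)$ over $p\in B$ and using Step 2, we obtain
$$
(\mathfrak m\otimes\mathfrak m)(M_\varepsilon\setminus M_0)\ \ge\ \tfrac12\,c(\tfrac12)\,\mathfrak m(B)^2>0
$$
for every $\varepsilon\in(0,1)$. The left side tends to $0$ as $\varepsilon\downarrow0$, because the sets $M_\varepsilon$ have finite measure and decrease to $M_0$. This contradiction proves the proposition. ∎

## 5. Proof of the theorem

It remains to push discs from neighbourhoods of $X$ into $X$ itself. Let $D$ be the closed disc. Fix $x$ and $R$, and put $\varepsilon_i=2^{-i}R/8$ for $i\ge1$.

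Apply Proposition 2 with radius $\varepsilon_i/4$ at each point of the compact ball $\bar B_R(x)$, and take a Lebesgue number of the resulting open cover. This gives $\eta_i\in(0,\varepsilon_i]$ with the following property:

> (†) For every $\delta>0$, each loop in $\bar B_R(x)$ of diameter less than $\eta_i$ extends to a map $D\to X^\delta$ whose image has diameter at most $\varepsilon_i$.

Put $\delta_i=\eta_i/10$. Let $r$ be given by Proposition 2 for $x$ and $R/4$, and let $\lambda:\partial D\to B_r(x)$ be a loop. It has a continuous extension $H_1:D\to B_{R/4}(x)^{\delta_1}$. We construct continuous extensions $H_i:D\to X^{\delta_i}$ of $\lambda$ such that
$$
\|H_{i+1}-H_i\|_\infty\le2\varepsilon_i .
$$
These bounds keep each $H_i(D)$ within distance $R/4+\delta_1+R/4<3R/5$ of $x$.

Given $H_i$, triangulate $D$ so finely that the image of each triangle has diameter less than $\delta_i$. Define a map $g$ from the $1$-skeleton to $X$ as follows:

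- On $\partial D$, let $g=\lambda$.
- Send each remaining vertex $v$ to a point of $X$ at distance less than $\delta_i$ from $H_i(v)$.
- Send each remaining edge to a geodesic between the images of its endpoints. This geodesic has length less than $3\delta_i$.

For every triangle $T$ and every $u\in T$, the loop $g|_{\partial T}$ lies within $4\delta_i$ of $H_i(u)$. It therefore lies in $\bar B_R(x)$ and has diameter less than $\eta_i$. By (†), it extends to a map $T\to X^{\delta_{i+1}}$ whose image has diameter at most $\varepsilon_i$. These extensions together define $H_{i+1}$, and
$$
\|H_{i+1}-H_i\|_\infty\le\varepsilon_i+4\delta_i\le2\varepsilon_i .
$$

The maps $H_i$ converge uniformly to a continuous extension $H:D\to E$ of $\lambda$. Since $X$ is complete, it is closed in $E$. As $\delta_i\to0$, the image of $H$ lies in $X$. It also lies within $3R/5$ of $x$. Thus $\lambda$ is contractible in $B_R(x)$.

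Finally, $X$ is connected, locally path connected and, as just shown, semi-locally simply connected. So it has a simply connected universal cover. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[BS] K. Bacher and K.-T. Sturm, *Localization and tensorization properties of the curvature-dimension condition for metric measure spaces*, J. Funct. Anal. 259 (2010).

[CM] F. Cavalletti and A. Mondino, *Optimal maps in essentially non-branching spaces*, Commun. Contemp. Math. 19 (2017); arXiv:1609.00782.

[EKS] M. Erbar, K. Kuwada and K.-T. Sturm, *On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces*, Invent. Math. 201 (2015).

[G1] N. Gigli, *Optimal maps in non branching spaces with Ricci curvature bounded from below*, Geom. Funct. Anal. 22 (2012).

[G2] N. Gigli, *The splitting theorem in non-smooth context*, arXiv:1302.5555.

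[GM] N. Gigli and S. Mosconi, *The Abresch–Gromoll inequality in a non-smooth setting*, Discrete Contin. Dyn. Syst. 34 (2014).

[GRS] N. Gigli, T. Rajala and K.-T. Sturm, *Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below*, J. Geom. Anal. 26 (2016); arXiv:1305.4849.

[MN] A. Mondino and A. Naber, *Structure theory of metric measure spaces with lower Ricci curvature bounds*, J. Eur. Math. Soc. 21 (2019).

[MW] A. Mondino and G. Wei, *On the universal cover and the fundamental group of an RCD\*(K,N)-space*, J. Reine Angew. Math. 753 (2019); arXiv:1605.02854.

[PW] J. Pan and G. Wei, *Semi-local simple connectedness of non-collapsing Ricci limit spaces*, J. Eur. Math. Soc. 24 (2022); arXiv:1904.06877.

[S] C. Sormani, *Nonnegative Ricci curvature, small linear diameter growth and finite generation of fundamental groups*, J. Differential Geom. 54 (2000).

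[SW] C. Sormani and G. Wei, *Hausdorff convergence and universal covers*, Trans. Amer. Math. Soc. 353 (2001); *Universal covers for Hausdorff limits of noncompact spaces*, ibid. 356 (2004).

[T] C. Thomassen, *Embeddings of graphs with no short noncontractible cycles*, J. Combin. Theory Ser. B 48 (1990).

[W1] J. Wang, *Ricci limit spaces are semi-locally simply connected*, arXiv:2104.02460.

[W2] J. Wang, *RCD\*(K,N) spaces are semi-locally simply connected*, J. Reine Angew. Math. 806 (2024); arXiv:2211.07087.
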